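# Closed-form generating functions for intersection products across the phases of F-theory Tate models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jefferson and Turner (2206.11527) gave an algorithm for pushing forward the exponential of the Kähler class in a Tate model resolved by a prescribed sequence of blowups, and applied it to the classical groups of rank at most twenty. We evaluate this generating function in closed form. For a generic Tate model with any product of unitary and symplectic gauge factors, one elementary integral gives it in every phase, at every rank and in every dimension, with no resolution as input. For the standard resolutions of all four classical series, we write it at arbitrary rank $r$ as a sum of at most $2r+2$ exponentials. As an application, we disprove the conjecture that the intersection pairing of vertical four-cycles is independent of the resolution: the generic $\mathrm{SU}(5)$ model on a plane in $\mathbb P^3$ has two smooth projective crepant resolutions on which this pairing has ranks seven and six.

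## 1 Introduction

An F-theory vacuum is specified by a singular elliptically fibered Calabi–Yau (CY) $n$-fold. Much of its low-energy physics is read off from the intersection numbers of divisors in a crepant resolution. These numbers depend on the resolution, and the number of resolutions grows quickly with the rank of the gauge group.

A standard way to compute them is to push them forward to the base through a sequence of blowups, using the formulas of Esole, Jefferson and Kang [2]. Jefferson and Turner [1] packaged all the numbers into the pushforward of $e^{\hat J}$, where $\hat J$ is the Kähler class, and automated its evaluation. The method was later extended to weighted blowups [3]. It treats one group and one explicitly constructed resolution at a time. What is known beyond this depends on the dimension.

**Elliptic CY 3-folds.** Gauge theory supplies a general answer. The triple intersections of Cartan divisors are given by the one-loop prepotential [4], a sum over roots and weights that has been matched to geometry for $\mathrm{SU}(N)$ at all $N$ [5]. The chambers cut out by the weights are classified by box graphs [6]. Realizing them geometrically is harder. It has been done for all twelve chambers of $\mathrm{SU}(5)$ [7, 8, 9], and for several families at higher rank [10, 11].

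**Elliptic CY 4-folds.** We know of no earlier formula for the quadruple intersections that covers all ranks and all phases. Jefferson, Taylor and Turner [12] conjectured that, although these numbers change under flops, the lattice defined by
$$
Q_{(IJ)(KL)}=\hat D_I\hat D_J\hat D_K\hat D_L \tag{1.1}
$$
does not. An extension to all dimensions was suggested in [1]. The conjecture is supported by the examples of [12] and by related results for toric hypersurfaces [13], and a recent account reports no exception [14].

The purpose of this paper is to replace the algorithm of [1] by closed formulas and to use them to settle this conjecture. The main idea is to count functions on the singular model with prescribed orders of vanishing along the Cartan divisors. We construct a basis of functions that is compatible with all of these orders at once, which turns the count into an integral.

Section 2 states the results and Section 3 fixes the setting. Sections 4 and 5 derive the two pushforward formulas. Section 6 applies them to the classical groups and gives the counterexample. Section 7 discusses what remains open.

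## 2 Summary and quick start guide

### 2.1 Overview

Let $\pi\colon X\to B$ be a phase of a generic Tate model of dimension $n$. Both terms are defined in Section 3, and phases include the projective crepant resolutions with the usual basis of divisors. Let $L$ be the class of the fundamental line bundle, so that $L=-K$ in the CY case, and let $\Sigma_s$ be the gauge divisors. We write
$$
\hat J=\phi^\alpha\hat D_\alpha+\phi^0\hat D_0-\sum_{s,j}\psi_s^j\hat D_{s,j},\qquad \pi_*e^{\hat J}=e^{\phi^\alpha D_\alpha}\,\mathcal Z . \tag{2.1}
$$
Here $\hat D_\alpha$ are pullbacks from $B$, $\hat D_0$ is the zero section and $\hat D_{s,j}$ are the Cartan divisors. In the notation of [1], $\psi^j=-\phi^j$.

For real $q$, put $q_\pm=\max(\pm q,0)$. For each gauge factor set $\psi^0=0$, and for $\mathrm{SU}(N)$ also set $\psi^N=0$. Define
$$
\mu_i=\psi^i-\psi^{i-1},\qquad A_\pm(p)=\sum_i(\pm\mu_i-p)_+ ,
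$$
$$
h(p,q)=\begin{cases}\max\big(A_+(p)-q_-,\ A_-(p)-q_+\big),&\mathrm{SU}(N),\ N\ge3,\\[2pt] A_+(p),&\mathrm{Sp}(r),\text{ including }\mathrm{SU}(2)=\mathrm{Sp}(1).\end{cases} \tag{2.2}
$$

**Result 1 (all phases).** *Let the gauge group be any product of factors $\mathrm{SU}(N)$ and $\mathrm{Sp}(r)$. For every phase $X$ and every $\psi$ in its ample cone,*
$$
\boxed{\ \mathcal Z=-\frac{e^{-L\phi^0}}{L}+L\int_0^\infty\! dp\int_{-\infty}^{\infty}\! dq\ \exp\Big[-L(2p+|q|)-\sum_s\Sigma_s\,h_s(p,q)\Big]\ } \tag{2.3}
$$

The integral is evaluated with $L$ and $\Sigma_s$ treated as positive numbers. The right-hand side extends to an entire function, whose Taylor series is read in the rational Chow ring of $B$. Each degree of $\mathcal Z$ is polynomial in $\psi$, so its values on the open ample cone determine all intersection numbers of $X$.

The second result concerns a single gauge divisor $\Sigma=\{\sigma=0\}$. Suppose that we blow up $(x,y,\sigma)$ and then a sequence of coordinate subspaces inside the exceptional divisors $e_i=0$. This subdivides the octant spanned by
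$$\rho_x=(1,0,0),\qquad \rho_y=(0,1,0),\qquad \rho_0=(0,0,1),$$
each blowup adding the sum $\rho_i$ of the rays in its center. Write the exceptional part of $\hat J$ as $\sum_it_i\boldsymbol e_i$, where $\boldsymbol e_i$ is the class of the proper transform of $e_i=0$. Set $t_x=t_y=t_0=0$.

**Result 2 (standard resolutions).** *For each maximal cone $\langle a,b,c\rangle$, define weights by $(2L,3L,\Sigma)=\lambda_a\rho_a+\lambda_b\rho_b+\lambda_c\rho_c$. Then*
$$
\mathcal Z=-\frac{e^{-L\phi^0}}{L}+\Sigma\sum_{\langle a,b,c\rangle}\frac{L-\Sigma+\lambda_a+\lambda_b+\lambda_c}{\lambda_a\lambda_b\lambda_c}\,e^{t_a\lambda_a+t_b\lambda_b+t_c\lambda_c}. \tag{2.4}
$$
*For the four families of resolutions in [1] there are $2r+1$ cones, given for all $r$ in Section 5.2.*

**Result 3 (resolution dependence).** *A generic $\mathrm{SU}(5)$ Tate fourfold with $\Sigma L(6L-5\Sigma)\ne0$ has smooth projective crepant resolutions $X$ and $X'$ with $\operatorname{rank}Q(X)>\operatorname{rank}Q(X')$. For the CY model over $\mathbb P^3$ with $\Sigma$ a plane, the ranks are $7$ and $6$.*

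### 2.2 Example: $\mathrm{SU}(2)$ model

Here $h=(\psi-p)_+$, and the $q$ integral gives $2/L$. Therefore
$$
\mathcal Z=-\frac{e^{-L\phi^0}}{L}+2\int_0^\infty e^{-2Lp-\Sigma(\psi-p)_+}dp
=-\frac{e^{-L\phi^0}}{L}+\frac{2e^{-\Sigma\psi}}{2L-\Sigma}-\frac{\Sigma\,e^{-2L\psi}}{L(2L-\Sigma)} .
$$
This is the function found in Section 2.2 of [1].

## 3 Review of F-theory Tate models

### 3.1 Basic setup

Let $B$ be a smooth complex projective variety of dimension $n-1$. A Tate model $X_0\subset\mathbb P(\mathcal L^2\oplus\mathcal L^3\oplus\mathcal O)$ has the affine equation
$$
y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6,\qquad a_i=b_i\prod_s\sigma_s^{o_{s,i}}. \tag{3.1}
$$
We label a gauge factor by $(N,\varepsilon)$, with $\varepsilon=1$ for $\mathrm{SU}(N)$, $N\geq 3$, and $\varepsilon=0$ for $\mathrm{Sp}(N/2)$. Its orders of vanishing are
$$
(o_1,o_2,o_3,o_4,o_6)=(0,\ \varepsilon,\ \lfloor N/2\rfloor,\ \lceil N/2\rceil,\ N).
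$$
We call the model *generic* if the irreducible divisors $\Sigma_s$ have simple normal crossings and the $b_i$ are very general sections of globally generated line bundles.

It is useful to regard the coefficients as variables. Let $R_0$ be the ring generated by $a_i,x,y$ subject to the Tate equation, graded by $\deg a_i=i$, $\deg x=2$ and $\deg y=3$. Let $R$ be the corresponding ring generated by $\sigma_s,b_i,x,y$, and put $V=\operatorname{Spec}\mathbb C[\sigma_s,b_i]$. The torus $T$ with characters $L,\Sigma_s$ acts on both $R$ and $V$.

Let $P\to B$ be the principal $T$-bundle defined by $L,\Sigma_s$, and let $\Gamma$ be the space of sections $(b_i)$. The evaluation map $P\times\Gamma\to V$ is smooth, by global generation and the normal crossing condition. Generic flatness and generic smoothness then have two consequences for a generic model:

- A given exact sequence of equivariant coherent sheaves on $V$ stays exact on $B$.
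- A smooth $T$-variety over $V$ pulls back to a smooth variety over $B$.

### 3.2 Cartan divisors and phases

Near the generic point of a gauge divisor $\sigma=0$, the model is a family of $A_{N-1}$ surface singularities. The Cartan divisors $\hat D_j$ are the exceptional divisors of its minimal resolution, with $1\le j\le N-1$ for $\varepsilon=1$ and $1\le j\le N/2$ for $\varepsilon=0$. Let $v_j$ be the order of vanishing along $\hat D_j$. It is defined on $R$ in the same way.

In Tate's algorithm one substitutes $(x,y)=\sigma^i(x',y')$ with $i=\min(j,N-j)$, divides by $\sigma^{2i}$, and sets $\sigma=0$. The divisor $\hat D_j$ is a component of the resulting conic. For $\varepsilon=1$ and $i<N/2$ the conic splits, and we label the line $y'=0$ by $N-i$. Every component dominates the $x'$-line, which gives two facts:

- **(V1)** On $\mathbb C[\sigma_s,b_i,x]$, the valuation $v_j$ is *monomial*: its value on a polynomial is the minimum over the terms. It has $v_j(\sigma)=1$ and $v_j(x)=\min(j,N-j)$, and it vanishes on the other variables.
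- **(V2)** For $\varepsilon=1$ and $j>N/2$ we have $v_j(y)>v_j(x)$. The involution $\iota\colon y\mapsto-y-a_1x-a_3$ exchanges $v_j$ and $v_{N-j}$.

A *phase* is a normal variety $X$ with a projective birational morphism $\beta\colon X\to X_0$ such that:

- the exceptional prime divisors are exactly the Cartan divisors;
- these divisors are $\mathbb Q$-Cartier, and some combination $-\sum\psi_s^j\hat D_{s,j}$ is $\beta$-ample.

Such $\psi$ form the *ample cone* of $X$. Every projective crepant resolution whose divisor classes are spanned by $\hat D_\alpha,\hat D_0,\hat D_{s,j}$, as is assumed in [1], is a phase. We also allow singular phases.

Positivity on the curves in the generic singular fiber gives $\mu_1>\mu_2>\cdots$ on the ample cone, together with $\mu_r>0$ for $\mathrm{Sp}(r)$. It follows that $\psi^j>0$ for every Cartan divisor, and that
$$
A_+(p)=\max_{j\ge0}\,(\psi^j-pj),\qquad A_-(p)=\max_{0\le j\le N}\big(\psi^j-p(N-j)\big). \tag{3.2}
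$$
The second identity is needed only for $\mathrm{SU}(N)$.

## 4 Pushforwards from orders of vanishing

### 4.1 Overview

For integral $\psi\geq 0$, consider the ideal
$$
I_\psi=\{g\in R:\ v_{s,j}(g)\ge\psi_s^j\ \text{ for all } s,j\}.
$$
We find an explicit basis of $R/I_\psi$ and then recover $\mathcal Z$ from its growth in $\psi$.

Computing volumes from a basis adapted to valuations is familiar from Newton–Okounkov bodies [15]. The conic used below is modeled on the one in the Sen limit [16], although we take no limit. The indexing of the basis was suggested by the dressed monopole operators of [17].

### 4.2 A basis for the coordinate ring

Set $w=a_2+x$. If we treat $w$ as a coefficient, the Tate equation becomes the conic
$$
y^2+a_1xy-wx^2+a_3y-a_4x-a_6=0
$$
over $C=\mathbb C[a_1,w,a_3,a_4,a_6]$. Define $f_0=x$, $f_1=y$, and for $m\ge1$
$$
f_{m+1}=-a_1f_m+wf_{m-1}+c_{m+1},\qquad f_{-m}=\iota f_m, \tag{4.1}
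$$
where $c_2=a_4$, $c_3=wa_3$ and $c_{m+2}=-wc_m$. For integers $p\ge1$ and $q$, put
$$
\vartheta_{p,q}=\prod_{i=0}^{p-1}f_{\lfloor(q+i)/p\rfloor}. \tag{4.2}
$$
The indices in this product sum to $q$ and take at most two consecutive values. Hence $\deg\vartheta_{p,q}=2p+|q|$. Let $\Theta$ consist of all the $\vartheta_{p,q}$ and all powers $a_1^i$, $i\ge0$.

To study these functions we split the conic. Let $u,u'$ satisfy $u+u'=-a_1$ and $uu'=-w$, and put $\delta=a_1^2+4w$. The center of the conic is
$$
x_0=-\frac{a_1a_3+2a_4}{\delta},\qquad y_0=\frac{a_1a_4-2wa_3}{\delta}.
$$
In the coordinates $x=x_0+U+U'$ and $y=y_0+uU+u'U'$, its equation is
$$
UU'=\frac{a_1a_3a_4-wa_3^2+a_4^2-\delta a_6}{\delta^2}. \tag{4.3}
$$
The involution $\iota$ exchanges $U$ and $U'$. Put $\gamma_0=x_0$, $\gamma_1=y_0$ and $\gamma_{m+2}=-w\gamma_m$. The identities $a_1y_0-2wx_0=a_4$ and $a_1x_0+2y_0=-a_3$ show that $\gamma_m$ solves the recurrence (4.1). Therefore
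$$
f_m=u^{m_+}u'^{\,m_-}U+u^{m_-}u'^{\,m_+}U'+\gamma_{|m|}. \tag{4.4}
$$
The coefficients of $U^p$ and $U'^{\,p}$ in $\vartheta_{p,q}$ are thus $u^{q_+}u'^{\,q_-}$ and $u^{q_-}u'^{\,q_+}$.

**Claim 1.** *$\Theta$ is a basis of $R_0$ over $\mathbb C[w,a_3,a_4,a_6]$, and also over $\mathbb C[a_2,a_3,a_4,a_6]$.*

*Proof.* The ring $R_0$ is free over $C$ on $1$ and the monomials $x^p,x^{p-1}y$ with $p\geq 1$. Taking the coefficient of $U^p$ identifies $Cx^p\oplus Cx^{p-1}y$ with
$$C\oplus Cu=\mathbb C[u,u',a_3,a_4,a_6].$$
Since $uu'=-w$, the monomials $u^{q_+}u'^{\,q_-}$ are a basis of this ring over $\mathbb C[w,a_3,a_4,a_6]$. Induction on $p$ gives the first statement.

For the second, reduce modulo $(a_2,a_3,a_4,a_6)$. The quotient $\mathbb C[a_1,x,y]/(y^2+a_1xy-x^3)$ embeds in $\mathbb C[\zeta,\zeta']$ by
$$x=-\zeta\zeta',\qquad y=\zeta x,\qquad a_1=-\zeta-\zeta'.$$
Its image lies in $\mathbb C[\zeta+\zeta']\oplus\zeta\zeta'\,\mathbb C[\zeta,\zeta']$. The recurrence gives $\vartheta_{p,q}\mapsto(-\zeta\zeta')^p\zeta^{q_+}\zeta'^{\,q_-}$, so $\Theta$ maps to a basis of that space. By the graded Nakayama lemma, $\Theta$ spans $R_0$ over $\mathbb C[a_2,a_3,a_4,a_6]$. Since $\deg a_2=\deg w$, the first statement shows that this spanning set has the size of a basis in each degree. ∎

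In particular, $R$ is free with basis $\Theta$ over $S=\mathbb C[\sigma_s,b_2,b_3,b_4,b_6]$.

### 4.3 Orders of vanishing along the Cartan divisors

For a factor $(N,\varepsilon)$, define $\nu_j(a_1^i)=0$ and
$$
\nu_j(\vartheta_{p,q})=\min\big(pj+\varepsilon q_-,\ p(N-j)+\varepsilon q_+\big). \tag{4.5}
$$

**Claim 2.** *For any $g_\vartheta\in S$,*
$$
v_j\Big(\sum_\vartheta g_\vartheta\,\vartheta\Big)=\min_\vartheta\big(\operatorname{ord}_\sigma g_\vartheta+\nu_j(\vartheta)\big).
$$

*Proof.* Write $v=v_j$ and $i=\min(j,N-j)$. We work in $R_0[\sigma_s^{\pm1}]$, which contains $R$.

*Step 1: the valuation in the split coordinates.* We have $v(x)\ge v(a_2)=\varepsilon$. So by (V1), $v$ is monomial in $\sigma_s,a_1,w,a_3,a_4,a_6,x$, with $v(w)=\varepsilon$. Extend $v$ by adjoining $u$. All extensions are conjugate, so we may label the roots such that $v$ is monomial in $\sigma_s,u,u',a_3,a_4,a_6,x$, with $v(u)=\varepsilon$ and $v(u')=0$. The explicit formulas above then give
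$$
v(\delta)=0,\qquad v(UU')=N,\qquad v(\gamma_m)\ge\lfloor(N+\varepsilon m)/2\rfloor . \tag{4.6}
$$
Since $U+U'=x-x_0$ has valuation $i\le N/2$, the valuations of $U$ and $U'$ are $i$ and $N-i$ in some order.

We claim that
$$v(U)=N-j,\qquad v(U')=j.$$
For $\varepsilon=1$ and $j>N/2$, (V2) shows that $(u-u')U'=u(x-x_0)-(y-y_0)$ has valuation greater than $i$, which proves the claim. The case $j<N/2$ follows by applying $\iota$, and $j=N/2$ is immediate. For $\varepsilon=0$ we arrange it by exchanging $u$ and $u'$ if necessary.

Let $\mathbb F=\mathbb C(\sigma_s,u,u',a_3,a_4,a_6)$. The residue of $(U+U')/\sigma^i$ is transcendental over the residue field of $\mathbb F$, while $UU'/\sigma^N$ is a unit of $\mathbb F$. Hence the residue of $U/\sigma^{N-j}$ is transcendental. Consequently, the valuation of an expression
$$g_0+\sum_{k>0}(g_kU^k+g_k'U'^{\,k})$$
with coefficients in $\mathbb F$ is the minimum over its terms.

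*Step 2: the individual functions.* The two entries in (4.5) for $f_m$ are integers with sum $N+\varepsilon|m|$. By (4.6), their minimum is at most $v(\gamma_{|m|})$. So (4.4) gives $v(f_m)=\nu_j(f_m)$.

The difference of the two entries is $2j-N-\varepsilon m$, which cannot take strictly opposite signs at consecutive values of $m$. The same entry is therefore minimal for every factor of (4.2), and $v(\vartheta_{p,q})=\nu_j(\vartheta_{p,q})$.

*Step 3: no cancellation in the first basis.* Consider the $\mathbb C$-basis formed by $\Theta$ times monomials in $\sigma_s^{\pm1},w,a_3,a_4,a_6$. Let $g$ be a nontrivial combination of basis elements that all have valuation $c$. We show that $v(g)=c$.

If only powers of $a_1$ occur, this holds because $v$ is monomial. Otherwise let $p$ be the largest first index that occurs. The basis elements with this index contribute distinct monomials of $\mathbb F$ to the coefficient of $U^p$, and likewise to that of $U'^{\,p}$. For each such element, one of its two contributions to $g$ has valuation exactly $c$. Step 1 gives $v(g)=c$.

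Thus each subspace $\{v\ge c\}$ is spanned by the basis elements that it contains.

*Step 4: replacing $w$ by $a_2$.* By Claim 1, replacing $w$ by $a_2$ in the monomial prefactors gives a second basis. The replacement preserves $T$-weights and valuations, and each weight space is finite dimensional. In each weight space, the second basis therefore has as many elements in $\{v\ge c\}$ as the first. These elements are independent, so they span it.

The second basis consists of $\Theta$ times monomials in $\sigma_s^{\pm1},b_2,b_3,b_4,b_6$, which proves the claim. ∎

The basis $\Theta$ does not depend on $s$ or $j$, so all of the vanishing conditions can be imposed together:
$$
R/I_\psi=\bigoplus_{\vartheta\in\Theta}\Big(S\big/\textstyle\prod_s\sigma_s^{h_s(\vartheta)}\Big)\,\vartheta,\qquad h_s(\vartheta)=\max_j\big(\psi_s^j-\nu_{s,j}(\vartheta)\big)_+ . \tag{4.7}
$$
On the ample cone, (3.2) shows that $h_s(\vartheta_{p,q})$ is the function $h_s(p,q)$ of (2.2).

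### 4.4 Evaluating the pushforward

Fix a phase $X$ and a rational $\psi$ in its ample cone, and let $J=-\sum\psi_s^j\hat D_{s,j}$.

**Passing to the base.** The module $R/I_\psi$ is supported on $x=y=0$, so it is finite over $V$. We first check that, for integral $\psi$, the ideal $I_\psi$ pulls back to $\beta_*\mathcal O_X(J)$.

The two ideals agree over the generic point of each $\Sigma_s$, where both are the same monomial ideal of an $A_{N-1}$ singularity. It remains to exclude embedded components. The module $R/I_\psi$ embeds in the sum of the modules $R/\{v_{s,j}\ge\psi_s^j\}$. Each of these has a finite filtration whose quotients are torsion-free on $\{\sigma_s=0\}\subset V$, and hence embed in free modules on that hyperplane. These inclusions persist on $B$ by Section 3.1. The pullback of $R/I_\psi$ thus has no sections supported in codimension two, and the two ideals coincide.

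**The Chern character.** Let $\mathcal M_\psi$ be the resulting sheaf on $B$. A graded free resolution over $\mathbb C[\sigma_s,b_i]$ computes its Chern character as the Hilbert series of $R/I_\psi$ divided by that of $\mathbb C[\sigma_s,b_i]=S[a_1]$. By (4.7),
$$
\operatorname{ch}\mathcal M_\psi=(1-e^{-L})\sum_{\vartheta\in\Theta}e^{-L\deg\vartheta}\Big(1-e^{-\sum_sh_s(\vartheta)\Sigma_s}\Big). \tag{4.8}
$$

**Riemann–Roch.** For large divisible $k$, the higher direct images of $\mathcal O_X(kJ)$ under $\beta$ vanish. The Riemann–Roch theorem for possibly singular varieties [18, Theorem 18.3] gives
$$
\big(\operatorname{ch}(R\pi_{0*}\mathcal O_{X_0})-\operatorname{ch}\mathcal M_{k\psi}\big)\operatorname{td}(B)=\pi_*\big(e^{kJ}\cap\tau(X)\big).
$$
Here $\pi_0\colon X_0\to B$ is the projection, and $\tau(X)$ equals $[X]$ plus classes of lower dimension. Comparing the highest power of $k$ in codimension $d$ yields
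$$
\frac{\pi_*J^{d+1}}{(d+1)!}=-\lim_{k\to\infty}\frac{\operatorname{ch}_d\mathcal M_{k\psi}}{k^{d+1}} . \tag{4.9}
$$

**The limit.** To take these limits in all degrees at once, write (4.8) for $k\psi$, replace $(L,\Sigma_s)$ by $(L,\Sigma_s)/k$, and divide by $k$. The powers of $a_1$ contribute $O(1/k)$. The remaining terms form a Riemann sum of mesh $1/k$, because $h$ is homogeneous in $(\psi,p,q)$.

The summand vanishes for large $p$, and $h_s$ is constant in $q$ for large positive or negative $q$. The tails in $q$ are therefore geometric series, whose denominators cancel the prefactor in (4.8). After summing them, we are left with sums over bounded regions. These converge locally uniformly in complex $L,\Sigma_s$, so the Taylor coefficients converge too. Hence
$$
\pi_*e^{J}=L\int_0^\infty\! dp\int_{-\infty}^\infty\! dq\ e^{-L(2p+|q|)}\Big(e^{-\sum_s\Sigma_sh_s(p,q)}-1\Big).
$$
The subtracted term integrates to $1/L$.

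Finally, the zero section is disjoint from the Cartan divisors and has normal class $-L$. It adds $(1-e^{-L\phi^0})/L$. This proves (2.3) for rational $\psi$, and the general case follows by continuity.

## 5 Pushforwards for coordinate blowups

### 5.1 Localization

The blowups in Result 2 are pulled back from a toric modification of $\mathbb A^3$, so their composition $f$ can be treated in one step. Let $\boldsymbol H$ be the hyperplane class of the $\mathbb P^2$ bundle. The coordinates $x,y,\sigma$ have classes $\boldsymbol x=\boldsymbol H+2L$, $\boldsymbol y=\boldsymbol H+3L$ and $\Sigma$.

Equivariant localization [19] expresses a pushforward as a sum over fixed points, weighted by inverse Euler classes. For a power series $F$ in the exceptional classes, it gives
$$
f_*F=\boldsymbol x\,\boldsymbol y\,\Sigma\sum_{\langle a,b,c\rangle}\frac{F(\lambda)}{\lambda_a\lambda_b\lambda_c},\qquad(\boldsymbol x,\boldsymbol y,\Sigma)=\lambda_a\rho_a+\lambda_b\rho_b+\lambda_c\rho_c . \tag{5.1}
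$$
In $F(\lambda)$, the class $\boldsymbol e_i$ is replaced by $\lambda_i$ if $\rho_i$ belongs to the cone, and by zero otherwise. For one blowup this is the formula of [2].

The hypersurface of [1] has class $\boldsymbol X=3\boldsymbol H+6L-\sum_i(|\rho_i|-1)\boldsymbol e_i$, where $|\rho|$ is the sum of the entries of $\rho$. We apply (5.1) to $e^{\hat J}\boldsymbol X$, with $\hat D_0$ represented by $\boldsymbol H/3$. We then apply the projective bundle formula (Section 4.2 of [1]),
$$
\varpi_*\tilde F(\boldsymbol H)=\frac{\tilde F(0)}{6L^2}-\frac{\tilde F(-2L)}{2L^2}+\frac{\tilde F(-3L)}{3L^2}.
$$

A monomial containing an exceptional class is supported over $x=y=\sigma=0$, so its pushforward is divisible by $\boldsymbol x\boldsymbol y\Sigma$. Such monomials drop out of the last two terms, which reduce to $0$ and $-e^{-L\phi^0}/L$. At $\boldsymbol H=0$, the value of $\boldsymbol X$ on a cone is
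$$
6L-\sum(|\rho_a|-1)\lambda_a=L-\Sigma+\lambda_a+\lambda_b+\lambda_c .
$$
This proves (2.4).

### 5.2 The cones of the standard resolutions

Let $\mathcal T_k$, $k\ge2$, be the fan produced by the first $k$ blowups in the sequence
$$(x,y,\sigma|e_1),\quad(y,e_1|e_2),\quad(x,e_2|e_3),\quad(y,e_3|e_4),\ \dots$$
Its new rays are $\rho_i=(\lceil i/2\rceil,\lfloor i/2\rfloor+1,1)$. Each blowup after the first splits the two cones containing its center, so induction gives $2k+1$ cones.

The cones $\langle x,0,1\rangle$, $\langle y,0,2\rangle$ and $\langle x,2j-1,2j+1\rangle$ have vanishing numerator in (2.4). The others are listed below, where $j\ge1$ and no label exceeds $k$.

| cone | weights, in the same order |
|---|---|
| $\langle0,1,2\rangle$ | $\Sigma-2L,\quad L,\quad L$ |
| $\langle2j-1,2j,2j+1\rangle$ | $(j+1)\Sigma-3L,\quad L,\quad 2L-j\Sigma$ |
| $\langle2j,2j+1,2j+2\rangle$ | $(j+1)\Sigma-2L,\quad\Sigma-L,\quad3L-(j+1)\Sigma$ |
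| $\langle y,2j,2j+2\rangle$ | $L-\Sigma,\quad(j+1)\Sigma-2L,\quad2L-j\Sigma$ |
| $\langle x,k-1,k\rangle$, if $k=2j$ | $2L-j\Sigma,\quad(j+1)\Sigma-3L,\quad3L-j\Sigma$ |
| $\langle y,k-1,k\rangle$, if $k=2j+1$ | $3L-(j+1)\Sigma,\quad(j+1)\Sigma-2L,\quad2L-j\Sigma$ |
| $\langle x,y,k\rangle$ | $2L-\lceil k/2\rceil\Sigma,\quad3L-(\lfloor k/2\rfloor+1)\Sigma,\quad\Sigma$ |

A further blowup $(e_a,e_b|e_r)$ replaces each cone $\langle c,a,b\rangle$ by two cones:
$$
\langle c,a,r\rangle:\ (\lambda_c,\ \lambda_a-\lambda_b,\ \lambda_b),\qquad\langle c,r,b\rangle:\ (\lambda_c,\ \lambda_a,\ \lambda_b-\lambda_a). \tag{5.2}
$$

The resolutions of [1] are then as follows.

- **$\mathrm{SU}(r+1)$:** the fan $\mathcal T_r$, with $\boldsymbol e_{2j-1}=\hat D_j$ and $\boldsymbol e_{2j}=\hat D_{r+1-j}$.
- **$\mathrm{SO}(2r+1)$, $r\ge4$:** the fan $\mathcal T_{r-1}$, followed by (5.2) with $(a,b)=(r-2,r-1)$.
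- **$\mathrm{SO}(2r)$, $r\ge5$:** the fan $\mathcal T_{r-1}$, followed by (5.2) with $(a,b)=(r-3,r-2)$.
- **$\mathrm{Sp}(r)$:** the rays $\rho_j=(j,j,1)$, with $\boldsymbol e_j=\hat D_j$. The cones are $\langle x,j-1,j\rangle$ and $\langle y,j-1,j\rangle$ for $1\le j\le r$, together with $\langle x,y,r\rangle$.

For the orthogonal groups, the linear change from the $\boldsymbol e_i$ to the Cartan basis is given in Section 6.2 of [1]. The $\mathrm{SO}(7)$ model uses $\mathcal T_3$. The $\mathrm{SO}(8)$ model involves a non-coordinate blowup, and its generating function is already written out in [1].

## 6 Generating functions for F-theory Tate models

### 6.1 $\mathrm{Sp}(r)$ model

The exponent in (2.3) is linear in $p$ between consecutive $\mu_j$. With $\eta_j=2L-j\Sigma$, integration gives
$$
\mathcal Z=-\frac{e^{-L\phi^0}}{L}+\frac{2e^{-\Sigma\psi^r}}{\eta_r}-\sum_{j=1}^r\frac{2\Sigma}{\eta_{j-1}\eta_j}\,e^{\eta_j\psi^{j-1}-\eta_{j-1}\psi^j}. \tag{6.1}
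$$
Formula (2.4) gives the same sum term by term. For $r=2$ it is the $\mathrm{Sp}(2)$ function of [1].

### 6.2 $\mathrm{SU}(N)$ model

Put $A_{\max}=\max(A_+,A_-)$ and $\Delta=|A_+-A_-|$. On one half of the $q$-axis, $h=A_{\max}$. On the other, $h=A_{\max}-\min(|q|,\Delta)$. The $q$ integral therefore gives
$$
\mathcal Z=-\frac{e^{-L\phi^0}}{L}+\int_0^\infty\! dp\ e^{-2Lp-\Sigma A_{\max}}\left[\frac{\Sigma-2L}{\Sigma-L}+\frac{\Sigma}{\Sigma-L}\,e^{(\Sigma-L)\Delta}\right]. \tag{6.2}
$$
Both exponents are piecewise linear. They break only at the points $|\mu_i|$ and at the sign changes of $A_+-A_-$. In every phase, $\mathcal Z$ is thus a sum of $O(N)$ exponentials.

**Triple intersections.** In this paragraph and the next two, set $\phi^0=\phi^\alpha=0$. We expand (6.2), using $\sum\mu_i=0$ and, for $a,b\ge0$,
$$12\int_0^\infty(a-p)_+(b-p)_+\,dp=(a+b)^3+|a-b|^3-2a^3-2b^3.$$
The result is
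$$
2\pi_*\hat J^3=\Sigma(\Sigma-L)\sum_{i<j}|\mu_i-\mu_j|^3+\Sigma(8L-N\Sigma)\sum_i|\mu_i|^3+\Sigma L\sum_{i<j}|\mu_i+\mu_j|^3 .
$$
This reproduces the prepotential of [4, 5] in every chamber. The matter content was not an input to the derivation, so this is an independent check.

**Quadruple intersections.** With $\theta=2Lp+\tfrac12\Sigma(A_++A_-)$, the next order is
$$
\frac{\pi_*\hat J^4}{4!}=\int_0^\infty\! dp\left[\frac{(2Lp)^3-\theta^3}{3}+\frac{\Sigma(2L-\Sigma)}{12}\big(3\theta\Delta^2+L\Delta^3\big)\right]. \tag{6.3}
$$

**Walls beyond the box graphs.** A box-graph chamber fixes the signs of the $\mu_i$ and the order of the $|\mu_i|$. All terms of (6.3) are then polynomial in $\psi$, except possibly the one containing $\Delta^3$.

For $N=7$, take $\mu$ near $(7,4,3,-1,-2,-5,-6)$, which is interior to a chamber. On $[\mu_3,\mu_2]$ the function $A_+-A_-$ is constant, and this interval contributes
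$$
(\mu_2-\mu_3)\,|\mu_1+\mu_2+\mu_{N-1}+\mu_N|^3
$$
to $\int\Delta^3dp$. This is not $C^3$ at the chosen point. On each of the other intervals, $A_+-A_-$ has nonzero slope or is a nonzero constant, so their contributions are $C^3$. The same argument applies for $N>7$ after inserting small distinct negative entries and adjusting the entry $-1$ to keep the sum zero.

Hence, for a fourfold with $N\ge7$ and $\Sigma L(2L-\Sigma)\ne0$, this chamber is not contained in the ample cone of any single phase. The coefficient $\Sigma L(2L-\Sigma)$ counts the non-minimal points $\sigma=b_1=b_2=0$. The effect is therefore invisible in the codimension-two fibers that box graphs classify.

**An extremal chamber.** Suppose that $\mu_1>\dots>\mu_{N-1}>0>\mu_N$. Then $A_{\max}=A_-=(-\mu_N-p)_+$. Put $\omega_k=(k+1)L-k\Sigma$. The second exponent in (6.2) has slope $-\omega_k$ on the part of $(0,-\mu_N)$ where exactly $k$ of the $\mu_i$ exceed $p$. The boundary terms at $p=-\mu_N$ cancel, leaving
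$$
\mathcal Z=-\frac{e^{E_0}}{L}-\sum_{k=1}^{N-1}\frac{\Sigma\,e^{E_k}}{\omega_{k-1}\omega_k}+\frac{N\,e^{E_N}}{\omega_{N-1}}. \tag{6.4}
$$
The exponents are determined by $E_0=-L\phi^0$ and $E_{k+1}-E_k=\omega_k\ell_k$, where
$$
\ell_0=\phi^0+\mu_N-\mu_1,\qquad\ell_k=\mu_k-\mu_{k+1}\quad(1\le k\le N-2),\qquad\ell_{N-1}=\mu_{N-1}.
$$

### 6.3 A detailed example: $\mathrm{SU}(5)$

We now prove Result 3. Let $X$ be the standard smooth resolution [5, 9], with fan $\mathcal T_4$. The second resolution $X'$ lies in the extremal chamber. All twelve $\mathrm{SU}(5)$ chambers were realized in [7, 8, 9], with determinantal blowups appearing in [8]. Since smoothness is essential here, we give a direct construction.

#### 6.3.1 A smooth resolution in the extremal chamber

By (4.5), $v_4(f_m)=m+1$ for $0\le m\le3$. This suggests the weighted blowup $\sigma=ez$, $f_m=e^{m+1}\xi_m$. Give $(e,z,\xi_0,\xi_1,\xi_2,\xi_3)$ the $\mathbb C^*$ weights $(-1,1,1,2,3,4)$, and remove the locus where $z$ and all $\xi_m$ vanish.

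In the quotient, over the space of the $b_i$, let $\mathcal X_1$ be defined by the five $4\times4$ Pfaffians of the antisymmetric matrix
$$
\begin{pmatrix}
0&b_6z^5&\xi_3&\xi_1+b_3z^2&\xi_2\\
&0&\xi_2-b_4z^3&\xi_0&\xi_1\\
&&0&b_1&\xi_0+b_2z\\
&&&0&e\\
&&&&0
\end{pmatrix}. \tag{6.5}
$$
Wherever an entry is invertible, the three Pfaffians containing it generate the ideal. At $e=1$, these are the recurrence (4.1) for $f_2$ and $f_3$, and the relation $xf_2=y^2+a_3y-a_6$, which is the Tate equation. Thus $\mathcal X_1\to\operatorname{Spec}R$ is projective, and is an isomorphism away from $x=y=\sigma=0$.

If $z=\xi_0=\xi_3=0$, the Pfaffians force $\xi_1=\xi_2=0$, which is excluded. Three charts therefore cover $\mathcal X_1$.

1. **The chart $z=1$.** The ten entries of (6.5) are independent coordinates, so this chart is the affine cone over $\mathrm{Gr}(2,5)$. It is smooth except at the vertex, which lies over the origin of $V$.

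2. **The chart $\xi_0=1$, near $z=0$.** Two Pfaffians eliminate $\xi_2$ and $\xi_3$. At $z=0$ the third reads $e\xi_1^2+b_1\xi_1=1$. Hence $\xi_1\ne0$, and we can solve for $b_1$. The chart is smooth, with $z$ and $e$ among its local coordinates.

3. **The chart $\xi_3=1$, near $z=0$.** One Pfaffian eliminates $e$. The other two determine $\xi_0$ and $\xi_1$, with invertible Jacobian at $z=0$. The local coordinates are $z,\xi_2$ and the $b_i$, and at $z=0$ we have $e=\xi_2^5-b_1\xi_2$. The residual group $\mathbb Z_4$ acts on $(z,\xi_2)$ with weights $(1,3)$. The only singularities here are a product family of $A_3$ points along $z=\xi_2=0$.

These charts show that $\mathcal X_1$ is irreducible and that $e=0$ has no component inside $z=0$. In the first chart, $e=0$ is a Schubert divisor, so it is irreducible. It dominates $\{\sigma=0\}$ because it contains the $A_3$ locus.

Resolve the $A_3$ family by the usual two blowups. The result has four exceptional divisors, all dominating $\{\sigma=0\}$. Over the generic point of that divisor, they resolve an $A_4$ singularity with four curves, so they form its minimal resolution. They are therefore the Cartan divisors, and the map is crepant.

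The divisor $e=0$ is an end of the chain, and $y$ vanishes on it to higher order than $x$. So it is $\hat D_4$. Its negative is relatively ample on $\mathcal X_1$ and pulls back to $-\frac14\sum_jj\hat D_j$. The resolution thus has an ample class with $\mu$ close to $(1,1,1,1,-4)$.

The origin of $V$ has codimension six, so a generic threefold base avoids it. By Section 3.1, we obtain a smooth projective crepant resolution $X'$ of $X_0$. Its generating function is (6.4) with $N=5$.

#### 6.3.2 The intersection pairing

Let $\Lambda_0$ be the span of the products $\hat D_\alpha\hat D_I$, and let $Q_0$ be the restriction of $Q$ to $\Lambda_0$. It is determined by
$$
\pi_*\hat D_0=1,\qquad\pi_*\hat D_0^2=-L,\qquad\pi_*\hat D_i=\pi_*(\hat D_0\hat D_i)=0,\qquad\pi_*(\hat D_i\hat D_j)=-\kappa_{ij}\Sigma,
$$
where $\kappa$ is the Cartan matrix. So $Q_0$ is the same for $X$ and $X'$.

**The resolution $X'$.** Each exponent $E_l$ in (6.4) assigns to every divisor a linear form in $L$ and $\Sigma$. The pushforward of a polynomial in the divisors is a weighted sum of its six values.

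The forms $\ell_0,\dots,\ell_4$ are linearly independent. Let $\hat C_0,\dots,\hat C_4$ be the dual basis of divisors, shifted by multiples of $L$ so that they vanish at $E_0$. Then $\hat C_k$ takes the value $\omega_k$ at $E_l$ if $l>k$, and zero otherwise. Consequently
$$
\hat C_k\hat C_m-\omega_k\hat C_m\qquad(k\le m)
$$
vanishes at all six exponents, and so pairs to zero with every product of divisors. Modulo the kernel of $Q$, every product of two divisors therefore lies in $\Lambda_0$. Hence
$$
\operatorname{rank}Q(X')=\operatorname{rank}Q_0 . \tag{6.6}
$$

**The resolution $X$.** The product $\hat D_2\hat D_4=\boldsymbol e_3\boldsymbol e_2$ is nonzero only on the cones $\langle1,2,3\rangle$ and $\langle2,3,4\rangle$. For a polynomial $F$ in $(\hat D_1,\dots,\hat D_4)$, the table in Section 5.2 gives
$$
\pi_*(\hat D_2\hat D_4F)=\frac{\Sigma L}{2\Sigma-3L}\Big[F(2\Sigma-3L,\,2L-\Sigma,\,0,\,L)-F(0,\,\Sigma-L,\,3L-2\Sigma,\,2\Sigma-2L)\Big].
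$$
In particular,
$$
\pi_*(\hat D_2\hat D_4)=0,\qquad\pi_*(\hat D_2\hat D_4\hat D_i)=(-1)^{i+1}\Sigma L,\qquad\pi_*(\hat D_2^2\hat D_4^2)=-\Sigma^2L .
$$
Now consider the class
$$
G_4=5\hat D_2\hat D_4+L\,(2\hat D_1-\hat D_2+\hat D_3-2\hat D_4),
$$
which is the known chiral flux of the $\mathrm{SU}(5)$ model [20]. Since $\kappa\cdot(2,-1,1,-2)=5\,(1,-1,1,-1)$, it is orthogonal to $\Lambda_0$. Its square is
$$
G_4^2=5\,G_4\hat D_2\hat D_4=5\,\Sigma L(6L-5\Sigma).
$$
When this is nonzero, $\operatorname{rank}Q(X)\ge\operatorname{rank}Q_0+1$. Together with (6.6), this proves the first part of Result 3.

**The model over $\mathbb P^3$.** Let $H$ be the hyperplane class, $\Sigma=H$ and $L=4H$. The $b_i$ have degrees $4,7,10,13,19$, so the model can be chosen generic. In the basis $H^2,H\hat D_0,H\hat D_i$,
$$
Q_0=\begin{pmatrix}0&1\\1&-4\end{pmatrix}\oplus(-\kappa),
$$
which has rank six. Also $G_4^2=380$, so $Q(X)$ has rank at least seven.

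For $\mathcal T_4$, the sum (2.4) has seven nonzero terms, and no denominator vanishes at $L=4\Sigma$. The quartic form of $X$ is thus a combination of seven fourth powers, and $Q(X)$ has rank at most seven. We conclude that
$$
\operatorname{rank}Q(X)=7,\qquad\operatorname{rank}Q(X')=6 .
$$
The two lattices are not isomorphic, even over $\mathbb Q$.

#### 6.3.3 Field theory interpretation

The fluxes through the surfaces $\hat D_i\hat D_j$ are matched to one-loop Chern–Simons terms [21]. Regarded as a quadratic form in $\psi$, these terms are proportional to
$$\sum_{\mathsf r}\chi_{\mathsf r}\sum_{\mathsf w\in\mathsf r}\operatorname{sign}(\mathsf w)\,\mathsf w^2,$$
where $\chi_{\mathsf r}$ is the chiral index and $\mathsf w$ runs over the weights evaluated on $\psi$. In the extremal chamber,
$$
\sum_i\operatorname{sign}(\mu_i)\,\mu_i^2=\sum_{i<j}\operatorname{sign}(\mu_i+\mu_j)\,(\mu_i+\mu_j)^2=\mu_1^2+\mu_2^2+\mu_3^2+\mu_4^2-\mu_5^2 .
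$$
Anomaly cancellation requires $\chi_{\mathbf 5}=-\chi_{\mathbf{10}}$, so the Chern–Simons terms vanish for any number of generations. Products of divisors cannot detect the chirality in this phase, in agreement with (6.6).

## 7 Discussion and future directions

We have obtained the generating function of [1] in closed form at arbitrary rank. For unitary and symplectic groups, the formula covers all phases and does not use a resolution. It shows that the vertical intersection pairing is not an invariant of the singular fourfold, already for the $\mathrm{SU}(5)$ Tate model. Several questions remain.

- **Other gauge groups.** For orthogonal groups we have treated only the blowup sequences of [1], which may leave singularities in higher codimension. We have not found an all-phase formula for orthogonal or exceptional groups. One approach would be to find a basis with the property of Claim 2.

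- **Smoothness of the phases.** Formula (2.3) holds whether or not a phase is smooth, and we have not classified the smooth ones. This includes the phases near the additional walls of Section 6.2.

- **A corrected invariance statement.** Ordinary flops preserve the full cohomology with its intersection pairing [22]. This suggests that the invariant lattice should contain the matter surfaces as well as the products of divisors. We have not proved such a statement. Meanwhile, a count of chiral spectra based on vertical fluxes should specify the resolution in which it is made.

## Appendix A Notation

- $X_0$ is the singular Tate model, and $\pi\colon X\to B$ is a phase.
- $L$ and $\Sigma_s$ are the fundamental line bundle class and the gauge divisors.
- $(N,\varepsilon)$ labels $\mathrm{SU}(N)$ for $\varepsilon=1$ and $\mathrm{Sp}(N/2)$ for $\varepsilon=0$.
- $\psi^j$ are the coefficients of $-\hat D_j$ in $\hat J$, and $\mu_i=\psi^i-\psi^{i-1}$.
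- $R_0$ and $R$ are the untuned and tuned coordinate rings, with basis $\Theta$.
- $\rho_a$ and $\lambda_a$ are the rays and fixed-point weights of a sequence of coordinate blowups.
- $Q$ is the pairing (1.1), and $Q_0$ is its restriction to products containing a pullback from $B$.
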